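# A short proof of the Murray–Pego cutoff theorem for the linearized Becker–Döring equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Murray and Pego proved that, under the linearized subcritical Becker–Döring equations, a pulse of clusters of size about $N$ stays between two explicit characteristics for a time of order $N^{1-\alpha}$. We give a short, self-contained proof. The law of a single cluster, killed at size one, solves the linearized equations in every coordinate except the first. The resulting error and the fluctuations of the cluster are both controlled by its expected number of jumps. The same observation shows that the lifetime of perturbations has exact order $N^{1-\alpha}$, and gives Murray and Pego's theorem on the spectrum under weaker hypotheses.

## 1. Introduction

### Setting

Throughout, the positive coefficients $a_i,b_i$ satisfy the standing assumptions of [MP2]:
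$$
\inf_i a_i>0,\qquad \frac{a_{i+1}}{a_i}\to1,\qquad \frac{b_i}{a_i}\to z_s\in(0,\infty),\qquad a_i,b_i=O(i).\tag{1}
$$
Fix a subcritical monomer density $0<z<z_s$ and put $\gamma=z_s-z$. The equilibrium is given by $Q_1=z$ and $b_{i+1}Q_{i+1}=za_iQ_i$. It decays exponentially, since $Q_{i+1}/Q_i\to\rho:=z/z_s<1$.

We work with the perturbation $f$ of the cluster densities; in the notation of [MP2], $f_i=Q_ih_i$. Its norm and its mass are
$$
\|f\|=\sum_i i|f_i|,\qquad \mu(f)=\sum_i if_i .
$$
Let $X=\{f:\|f\|<\infty\}$, let $e_1,e_2,\dots$ be the unit vectors, and put $\sigma_i=e_{i+1}-e_i-e_1$. The linearized Becker–Döring equations are $f'=Lf$, where
$$
Lf=\sum_{i\ge1}J_i(f)\,\sigma_i,\qquad J_i(f)=za_if_i+a_iQ_if_1-b_{i+1}f_{i+1}.\tag{2}
$$
We write $e^{tL}$ for the solution semigroup on $X$. Its standard construction is included in the Appendix. It conserves mass, because $\mu(\sigma_i)=0$. Constants $C$ depend only on $z$ and the coefficients.

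### The theorem

Suppose that
$$
a_i/i^\alpha\to1\quad\text{for some }\alpha\in(0,1).\tag{3}
$$
The characteristics solve $\partial_tA=-\gamma A^\alpha$ with $A(x,0)=x$, so
$$
A(x,t)=\bigl(x^{1-\alpha}-\gamma(1-\alpha)t\bigr)^{1/(1-\alpha)}.
$$
For $N_1<N_2$ and $K>0$, define the window
$$
W(t,K)=\{i:\ A(N_1,2t)-K<i<A(N_2,t/2)+K\}.
$$

**Theorem 1** (Murray–Pego [MP2, Theorem 1.3]). *Assume (1) and (3). There is $N^*$ such that for every $\varepsilon>0$ there are $K^*,\delta>0$ with the following property. If $N^*<N_1<N_2$, and $f\ge0$ has mass one and is supported in $\{N_1<i<N_2\}$, then*
$$
\sum_{i\in W(t,K^*)}i\,(e^{tL}f)_i>1-\varepsilon\qquad\text{for }0\le t<\delta N_1^{1-\alpha}.
$$

We prove a quantitative version. For $N^*<N_1<N_2$, every $K>0$, and every $f$ of any sign supported in $\{N_1<i<N_2\}$,
$$
\sum_{i\notin W(t,K)}i\,|(e^{tL}f)_i|\le C\Bigl(\frac1K+\frac{t}{N_1^{1-\alpha}}\Bigr)\|f\|
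\qquad\text{for }0\le t\le\frac{N_1^{1-\alpha}}{8\gamma}.\tag{4}
$$
By conservation of mass, (4) gives Theorem 1 with $K^*=3C/\varepsilon$ and $\delta=\min\{1/(8\gamma),\varepsilon/(3C)\}$.

### Previous work and what is new

The only earlier proof I know is the one in [MP2]. It introduces an auxiliary tridiagonal equation and passes to partial sums, whose behaviour at infinity is controlled by a perturbation argument. It then proves a minimum principle, constructs two moving supersolutions, and returns to $L$ by Duhamel's formula.

That last step needs the theorem that $e^{tL}$ is uniformly bounded on $X$ [MP1, Theorem 2.11]. Its proof rests on the spectral gap of Cañizo and Lods [CL] and the enlargement method of Gualdani, Mischler and Mouhot [GMM].

The proof below needs no minimum principle, supersolutions, spectral gap or uniform bound on $X$. The new point is to choose the comparison dynamics so that the Duhamel remainder is a multiple of the single vector $e_1$. Then only the orbit of $e_1$ has to be bounded, and the energy inequality does that. The rest follows from the inequalities of Jensen, Markov and Chebyshev.

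Several ingredients are known. The absorbed birth–death chain is the usual one-cluster process at fixed monomer density; see [HY]. Comparing a chain with its drift through a martingale is standard; see [DN]. Splitting off a remainder that takes values in a Hilbert space is the idea of [GMM], applied to this equation in [CL, MP1].

The proof of Theorem 1 is Section 2. Sections 3 and 4 are not needed for it. They use the same idea to strengthen the other two results of [MP2]:

- The lifetime of zero-mass perturbations supported below $N$ was bounded there between multiples of $N^{1-\alpha}$ and $N$. Theorem 2 shows that $N^{1-\alpha}$ is the correct order.
- The imaginary axis was shown there to consist of approximate eigenvalues, when $a_i\to\infty$ and the increments of $a_i$ and $b_i$ tend to zero. Theorem 3 gives the whole closed left half-plane, with the increment conditions weakened to $a_i=o(i)$.

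## 2. Proof of Theorem 1

### The orbit of a monomer

Let $H$ be the Hilbert space with inner product $\langle f,g\rangle=\sum_i f_i\bar g_i/Q_i$. Since $J_i(f)=-za_iQ_i\langle f,\sigma_i\rangle$, the operator $L$ is symmetric in $H$ and
$$
\langle Lf,f\rangle=-\sum_i za_iQ_i\,|\langle f,\sigma_i\rangle|^2\le0 .
$$
Thus $e^{tL}$ is a contraction on $H$ (see the Appendix for domains). By Cauchy–Schwarz,
$$
\|e^{tL}e_1\|\le\Bigl(\sum_i i^2Q_i\Bigr)^{1/2}\|e_1\|_H=:M\qquad\text{for all }t\ge0.\tag{5}
$$

### One cluster

Let $Y_t$ be the Markov chain started at $j\ge2$ that jumps from $i\ge2$ to $i+1$ at rate $za_i$ and to $i-1$ at rate $b_i$, and is absorbed at $1$. Let $S_t$ be its number of jumps up to time $t$. Put
$$
d(i)=b_i-za_i,\qquad q(i)=b_i+za_i\qquad(i\ge2),\qquad d(1)=q(1)=0.
$$
The rates are $O(i)$. By comparison with a linear birth process, the chain does not explode and all its moments are locally bounded in time. The process
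$$
Z_t=Y_t-j+\int_0^t d(Y_s)\,ds
$$
is a martingale. Its jumps are $\pm1$, so its quadratic variation is $S_t$ and
$$
\mathbb E Z_t^2=\mathbb E S_t=\int_0^t\mathbb E\,q(Y_s)\,ds.\tag{6}
$$
Define $g_i(t)=\mathbb P(Y_t=i)$ for $i\ge2$, and $g_1(t)=0$.

**Lemma 1.** *There is a continuous function $r$, with $|r(s)|\le2\,\mathbb E\,q(Y_s)$, such that*
$$
e^{tL}e_j=g(t)+\int_0^t r(s)\,e^{(t-s)L}e_1\,ds.\tag{7}
$$
*Consequently $\|e^{tL}e_j-g(t)\|\le2M\,\mathbb E S_t$.*

*Proof.* For $i\ge2$, formula (2) gives
$$
Le_i=za_i(e_{i+1}-e_i)+b_i(e_{i-1}-e_i)+d(i)e_1 .
$$
The forward equation of the chain is
$$
g'=\sum_{i\ge2}g_i\bigl[za_i(e_{i+1}-e_i)+b_i(e_{i-1}-e_i)\bigr]-b_2g_2e_1 .
$$
Hence
$$
g'=Lg-re_1,\qquad r=\sum_{i\ge2}d(i)g_i+b_2g_2,
$$
and $|r|\le2\sum_i q(i)g_i$. By the moment bounds, $g$ is continuous in the norm $\sum_i i^2|g_i|$, so it solves this equation classically in $X$. Duhamel's formula gives (7). The last claim follows from (5) and (6). ∎

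**Lemma 2.** *Assume (3). Let $v=\gamma j^\alpha$ and $0\le vt\le j/8$. Then $\mathbb E S_t\le Cvt$. Moreover, there is $N^*\ge2$, depending only on $z$ and the coefficients, such that for $j\ge N^*$ and all $K>0$,*
$$
\mathbb P\bigl(|Y_t-j+vt|\ge K+vt/2\bigr)\le C\Bigl(\frac1K+\frac{vt}{j}\Bigr).
$$

*Proof.* Since $d(i)/i^\alpha\to\gamma>0$, the function $d$ is bounded below. So $\mathbb EY_s\le j+Cs\le Cj$ for $s\le t$. By Jensen's inequality,
$$
\mathbb E\,q(Y_s)\le C(\mathbb EY_s)^\alpha\le Cv .
$$
Now (6) gives $\mathbb ES_t\le Cvt$.

If $|i-j|\le j/5$, then $4/5\le(i/j)^\alpha\le6/5$. We can therefore choose $N^*$ so that
$$
|d(i)-v|\le v/4\qquad\text{whenever }j\ge N^*\text{ and }|i-j|\le j/5 .
$$
On the event $\{S_t\le j/5\}$ the chain stays in this range up to time $t$, so
$$
|Y_t-j+vt|\le|Z_t|+vt/4 .
$$
By Markov's inequality, Chebyshev's inequality and (6), the probability in the lemma is at most
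$$
\mathbb P(S_t>j/5)+\mathbb P(|Z_t|\ge K+vt/4)\le\frac{5\,\mathbb ES_t}{j}+\frac{\mathbb ES_t}{(K+vt/4)^2}.
$$
Use $\mathbb ES_t\le Cvt$ and $(K+vt/4)^2\ge Kvt$ to conclude. ∎

### Proof of (4)

By the triangle inequality it suffices to treat $f=e_j$ with $N_1<j<N_2$. With $v=\gamma j^\alpha$, the restriction on $t$ gives $vt\le j/8$.

The curve $A(j,\cdot)$ decreases with speed $\gamma A^\alpha\le v$. On $[0,2t]$ it is therefore at least $3j/4$, so its speed is at least $3v/4$. Since $A$ is increasing in its first argument,
$$
A(N_1,2t)\le j-\tfrac32vt,\qquad A(N_2,t/2)\ge j-\tfrac12vt .
$$
Thus $W=W(t,K)$ contains every $i$ with $|i-j+vt|<K+vt/2$. Using Lemma 1, then $Y_t\le j+S_t$, and then Lemma 2, we obtain
$$
\begin{aligned}
\sum_{i\notin W}i\,|(e^{tL}e_j)_i|
&\le\mathbb E\bigl[Y_t\mathbf 1_{\{Y_t\notin W\}}\bigr]+2M\,\mathbb ES_t\\
&\le j\,\mathbb P(Y_t\notin W)+(1+2M)\,\mathbb ES_t\\
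&\le Cj\Bigl(\frac1K+\frac{t}{j^{1-\alpha}}\Bigr).
\end{aligned}
$$
Since $\|e_j\|=j>N_1$, this proves (4) and Theorem 1. ∎

**Remark.** The barriers in [MP2] give $K^*=O(\log(1/\varepsilon))$, although this is not part of the theorem. To recover it, replace Chebyshev's inequality by the standard exponential supermartingale
$$
\exp\Bigl(\theta Z_t-\theta^2\int_0^tq(Y_s)\,ds\Bigr),\qquad|\theta|\le1 .
$$
On $\{S_t\le j/5\}$ the integral is at most $C_0vt$. Taking $\theta=\pm c$ with $c=\min\{1,1/(4C_0)\}$ gives
$$
\mathbb P\bigl(S_t\le j/5,\ |Z_t|\ge K+vt/4\bigr)\le2e^{-cK}.
$$
So $1/K$ may be replaced by $e^{-cK}$ in (4).

## 3. The lifetime of perturbations

**Theorem 2.** *Assume (1) and (3). For an integer $N\ge5$, let $B_N$ be the set of $f$ supported in $\{i<N\}$ with $\|f\|=1$ and $\mu(f)=0$. For every $\varepsilon>0$ there are $\delta,D>0$, independent of $N$, such that:*

*(a) some $f\in B_N$ satisfies $\|e^{tL}f\|\ge1-\varepsilon$ for all $0\le t\le\delta N^{1-\alpha}$;*

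*(b) every $f\in B_N$ satisfies $\|e^{tL}f\|\le\varepsilon$ for all $t\ge DN^{1-\alpha}$.*

Part (a) is due to [MP2], where (b) is proved for $t\ge DN$.

*Proof of (a).* Let $j=N-1$ and $k=\lfloor j/2\rfloor$, and take $f=\frac12(e_j/j-e_k/k)$. Let $\phi$ interpolate linearly between the values $\phi(1)=0$, $\phi(k)=-k$ and $\phi(j)=j$, and be constant beyond $j$. Then $|\phi(i)|\le i$, and $\phi$ is $3$-Lipschitz.

For $l\in\{j,k\}$ and $t\le k^{1-\alpha}/(8\gamma)$, apply Lemmas 1 and 2 to the chain started at $l$:
$$
\Bigl|\sum_i\phi(i)(e^{tL}e_l)_i-\phi(l)\Bigr|\le(3+2M)\,\mathbb ES_t\le Cl^\alpha t .
$$
Since $k\ge N/3$, it follows that
$$
\|e^{tL}f\|\ge\sum_i\phi(i)(e^{tL}f)_i\ge1-Ct/N^{1-\alpha}.\qquad∎
$$

*Proof of (b).* Let $F(i)$ be either $q(i)$ or $i$. For $i\ge2$ put
$$
w_i=\frac1{b_iQ_i}\sum_{l\ge i}Q_lF(l).
$$
Successive terms of the sum have ratio tending to $\rho<1$, so $w_i\le CF(i)/b_i$.

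Let $V(1)=0$ and $V(i)=w_2+\dots+w_i$. At $i\ge2$, the generator of $Y$ applied to $V$ equals $za_iw_{i+1}-b_iw_i=-F(i)$. Dynkin's formula therefore gives $\int_0^\infty\sum_iF(i)g_i(s)\,ds\le V(j)$. The two choices of $F$ yield
$$
\tfrac12\int_0^\infty|r(s)|\,ds\le\mathbb ES_\infty\le Cj,\qquad\int_0^\infty\|g(s)\|\,ds\le Cj^{2-\alpha}.\tag{8}
$$
In particular, $\|e^{tL}e_j\|\le j+(1+2M)\,\mathbb ES_t\le Cj$ by Lemma 1. Together with (5), this shows that $e^{tL}$ is uniformly bounded on $X$. This step uses only (1), so it also reproves [MP1, Theorem 2.11].

By the spectral theorem, $e^{tL}e_1$ converges in $H$ as $t\to\infty$, and hence in $X$. Call the limit $\pi$. Then
$$
\omega(t):=\sup_{s\ge t}\|e^{sL}e_1-\pi\|\to0 .
$$
Given $t>0$ and $j\ge2$, use (8) to choose $T\le t/2$ with $\|g(T)\|\le Cj^{2-\alpha}/t$. Taking masses in (7) at time $T$ gives $j=\|g(T)\|+\int_0^Tr(s)\,ds$. Applying $e^{(t-T)L}$ to (7) at time $T$ then gives
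$$
e^{tL}e_j-j\pi=e^{(t-T)L}g(T)-\|g(T)\|\,\pi+\int_0^Tr(s)\bigl(e^{(t-s)L}e_1-\pi\bigr)\,ds .
$$
Therefore
$$
\|e^{tL}e_j-j\pi\|\le Cj\bigl(j^{1-\alpha}/t+\omega(t/2)\bigr).
$$
This also holds for $j=1$, by the definition of $\omega$.

For $f\in B_N$, multiply by $f_j$ and sum. The multiples of $\pi$ cancel because $\mu(f)=0$. For $t\ge DN^{1-\alpha}$ we obtain $\|e^{tL}f\|\le C(1/D+\omega(D/2))$, which is at most $\varepsilon$ when $D$ is large. ∎

## 4. The spectrum

For $k\ge1$, let $X_k$ be the space of complex sequences with zero mass and finite norm $\sum_i i^k|f_i|$.

**Theorem 3.** *Assume (1), $a_i\to\infty$ and $a_i=o(i)$. Every nonreal $\lambda$ with $\operatorname{Re}\lambda<0$ is an eigenvalue of $L$, with an eigenvector lying in every $X_k$. Consequently every $\lambda_0$ with $\operatorname{Re}\lambda_0\le0$ is an approximate eigenvalue of $L$ in every $X_k$.*

This contains [MP2, Theorem 1.2], because $a_i-a_{i-1}\to0$ implies $a_i=o(i)$.

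We use Poincaré's theorem [E, Section 8.2]. Suppose that $u_{i+1}=\beta_iu_i+\beta_i'u_{i-1}$, with complex coefficients $\beta_i\to\beta$ and $\beta_i'\to\beta'$, and that the roots of $x^2=\beta x+\beta'$ have distinct moduli. Then either $u_i=0$ for all large $i$, or $u_{i+1}/u_i$ tends to one of these roots.

*Proof.* As in Section 2, we first solve every equation except the first. Set $u_1=0$, $u_2=1$ and
$$
b_{i+1}u_{i+1}=(za_i+b_i+\lambda)u_i-za_{i-1}u_{i-1}\qquad(i\ge2).
$$
With $J_i=J_i(u)$, this says that $J_{i-1}-J_i=\lambda u_i$ for $i\ge2$. The recurrence can be run backwards, so $u$ is not eventually zero. Its limiting roots are $\rho$ and $1$.

If $u_{i+1}/u_i\to\rho$, then $u$ decays exponentially. If $u_{i+1}/u_i\to1$, then $J_i\sim-\gamma a_iu_i$. For each fixed $m$ and all large $i$ we then have
$$
\Bigl|\frac{J_{i-1}}{J_i}\Bigr|=\Bigl|1-\frac{\lambda+o(1)}{\gamma a_i}\Bigr|\ge1+\frac mi,
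$$
because $\operatorname{Re}\lambda<0$ and $a_i=o(i)$. Hence $J_i$ and $u_i$ are $O(i^{-m})$. In both cases all moments of $u$ are finite, and $(L-\lambda)u=ce_1$ for some $c\in\mathbb C$.

Let $L_H$ be the self-adjoint realization of $L$ in $H$ given in the Appendix. Since $\lambda$ is not real, we may put
$$
f=u-c\,(L_H-\lambda)^{-1}e_1 .
$$
Elements of $H$ have finite moments of all orders, so $f$ does too. We have $Lf=\lambda f$, and $\lambda\mu(f)=\mu(Lf)=0$.

If $f$ were zero, then $u$ would lie in the domain of $L_H$, and
$$
\langle(L_H-\lambda)u,u\rangle=c\,\langle e_1,u\rangle=0 .
$$
This would force $\lambda$ to be real. So $f$ is an eigenvector in every $X_k$.

Finally, $(L-\lambda_0)f=(\lambda-\lambda_0)f$. Letting $\lambda\to\lambda_0$ proves the last assertion. ∎

## Appendix. Construction of the semigroup

This material is standard (compare [CL, MP1]). It uses only (1), and is included so that no result of those papers is needed.

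Start with $L$ on finitely supported sequences. It maps them into $H$, since $(Le_1)_i=O(iQ_i)$, and it is symmetric and nonpositive. Let $L_H$ be its Friedrichs extension. This is a nonpositive self-adjoint operator, so $e^{tL_H}$ is a contraction on $H$. Pairing with each $e_i$ shows that $L_H$ acts coordinatewise by (2).

Now take the closure of $L$ in $X$. It exists because each coordinate of $Lf$ is a continuous functional of $f\in X$. Since $\|Lf\|\le C\sum_i i^2|f_i|$, its domain contains every sequence with finite second moment. In particular, it extends $L_H$.

Write $Le_j=-q(j)e_j+R_j$. For $j\ge2$ we have $\|R_j\|\le jq(j)+2za_j$, and $\|R_1\|<\infty$. So there is $\kappa>0$ with $\|R_j\|\le j(q(j)+\kappa)$ for all $j$. The triangle inequality gives
$$
\|(\lambda-L)f\|\ge(\lambda-\kappa)\|f\|\qquad(\lambda>\kappa).
$$
The range of $\lambda-L$ contains $H$, which is dense in $X$. By the Lumer–Phillips theorem [EN, Theorem II.3.15], $L$ generates a strongly continuous semigroup on $X$.

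For $f$ in the domain of $L_H$, the orbit $e^{tL_H}f$ is a classical solution of $f'=Lf$ in $X$, so it equals $e^{tL}f$. By density, the two semigroups agree on $H$.
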